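\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{setup}[prop]{Setup}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exa}[prop]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
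\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qu}{\tfrac14}
\numberwithin{equation}{section}

\title[Birational obstructions to klt reduction]{Birational obstructions to klt reduction of rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Fano variety over the function field of a curve acquires a klt special fiber after a base change. We show that this fails for rationally connected varieties in every dimension at least three, even if arbitrary birational modifications are allowed. More precisely, above any semistable degeneration we construct a del Pezzo fibration such that the skeleton of the given degeneration embeds in the skeleton of every locally stable birational model of the total space. We also show that certain families of K-stable Fano varieties with sufficiently positive CM line bundle are birationally minimal in the same sense.
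\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fano varieties have unusually good degenerations. A family of curves of positive genus may have no smooth limit, but a family of Fano varieties always has a limit that is irreducible and klt. This fact underlies the properness of K-moduli spaces.

Throughout, $C$ is the spectrum of the local ring of a smooth complex curve at a closed point $0$, with uniformizer $t$ and function field $K$. A projective family $(\cY,\Theta)\to C$ is \emph{locally stable} if $(\cY,\Theta+Y_0)$ is lc, and is a \emph{klt family} if this pair is plt. See Section \ref{s:prelim} for our conventions.

\begin{thm}[{\cite{LX14}, \cite[Corollary 1.3]{BLXZ25}}]\label{t:fano}
After a base change $C'\to C$, every log Fano pair over $K$ extends to a klt family of log Fano pairs.
\end{thm}

If the generic fiber is K-semistable, the special fiber can be taken K-semistable as well. This was proved in \cite{LXZ22}, and a birational proof using a relative stability threshold was given in \cite{BLXZ25}.

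The minimal model program builds every rationally connected variety, birationally, out of Fano fibrations. Moreover, degenerations of rationally connected varieties resemble those of Fano varieties. The special fiber contains a rationally connected subvariety \cite{HX09}, and the dual complex of a semistable model is contractible \cite{dFKX17}. One may therefore ask whether Theorem \ref{t:fano} holds for all rationally connected varieties, once we allow the generic fiber to be changed birationally. A positive answer would be the first step toward a compact moduli theory of their birational types with klt boundary points. We show that the answer is negative.

\subsection{Main results}
We say that a variety $X$ over $K$ has \emph{potential birational klt reduction} if there are a base change $C'\to C$ and a klt family $(\cY,\Theta)\to C'$ whose generic fiber is birational to $X_{K'}$.

\begin{thm}\label{t:main}
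Let $n\ge3$ and $r\geq 1$. There is a smooth projective rationally connected variety $X$ of dimension $n$ over $K$ with the following property. If $C'\to C$ is any base change and $(\cY,\Theta)\to C'$ is any locally stable family whose generic fiber is birational to $X_{K'}$, then $Y_0$ has at least $r$ irreducible components.

In particular, for $r\geq 2$ the variety $X$ does not have potential birational klt reduction.
\end{thm}

The bound on $n$ is optimal, since rationally connected curves and surfaces are geometrically rational. An explicit rationally connected threefold without potential birational klt reduction is any smooth projective model of
\begin{equation}\label{e:explicit}
y^2=x^3+(fz^4+f^{-1})\,x+z^3,\qquad f=(s^4-1)(s^4-t^4),
\end{equation}
where $s,x,y,z$ are the variables.

Theorem \ref{t:main} is a special case of a statement about skeleta. The \emph{skeleton} $\Sk(\cY,\Theta)$ of a locally stable family is the set of divisorial lc places $v$ of $(\cY,\Theta+Y_0)$ with $v(t)=1$. For a semistable family this is the set of rational points of the dual complex of $Y_0$, and for a klt family it is a single point. Since its elements are valuations, we can compare the skeleta of birational families. The next result says that \emph{every} semistable degeneration is birationally forced by a del Pezzo fibration over it.

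\begin{thm}\label{t:universal}
Let $\cZ\to C$ be a projective semistable family of positive relative dimension. There is a locally stable family $\cX\to C$ and a morphism $\pi\colon\cX\to\cZ$, whose geometric generic fiber is a smooth del Pezzo surface of degree one, such that the following hold after every base change of $C$.
\begin{enumerate}
\item The morphism $\pi$ induces a bijection $\Sk(\cX)\to\Sk(\cZ)$, and a bijection between the irreducible components of $X_0$ and those of $Z_0$.
\item If $(\cY,\Theta)$ is a locally stable family that is birational to $\cX$ over $C$, then $\Sk(\cX)\subseteq\Sk(\cY,\Theta)$.
\item For every such $\cY$, each irreducible component of $Z_0$ is dominated by an irreducible component of $Y_0$, and distinct components of $Z_0$ are dominated by distinct components of $Y_0$.
\end{enumerate}
\end{thm}

Thus $\cX$ has the smallest skeleton, and the fewest components, among all locally stable families in its birational class. If the generic fiber of $\cZ$ is rationally connected, then so is that of $\cX$. The unavoidable components, however, can be very far from rationally connected.

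\begin{cor}\label{c:anyW}
Let $W\subsetneq\bP^b_{\bC}$ be a smooth closed subvariety. There is a smooth projective rationally connected variety $X$ of dimension $b+2$ over $K$ such that, after any base change, the special fiber of every locally stable family with generic fiber birational to $X$ has a component that dominates $W$.
\end{cor}

For instance, there are rationally connected fourfolds for which every such special fiber has a component dominating a given smooth plane curve.

The fibrations in Theorem \ref{t:universal} are isotrivial, and the obstruction comes from their multiple fibers. It can also come from variation in the K-moduli space. Theorem \ref{t:kmod} proves the analogue of Theorem \ref{t:universal} for a class of families $\cX\to\cZ$ of K-stable Fano varieties. For the families of index one double covers of $\bP^d$ in Example \ref{ex:double}, it shows that $\cX$ has the smallest skeleton in its birational class as soon as
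\[
K_{\cZ}+\tfrac{1}{2(d+1)}\lambda_{\rm CM}
\]
is semiample, where $\lambda_{\rm CM}$ is the CM line bundle of the family.

\subsection{Proof of the main theorem}
Suppose first that $X$ has a nonzero pluricanonical form $\omega$. Its weight function on the space of vertical valuations is birationally invariant, and its minima are lc places of every locally stable model. This is the idea behind the essential skeleton \cite{KS06,MN15,NX16}.

A rationally connected variety has no such form. We therefore twist by a very ample linear system $\cM$ on the \emph{unknown} model $\cY$. Since $\cM$ has no base points on $\cY$, a section of a multiple of $K_{\cY}+\theta\cM$ detects lc places of $(\cY,\Theta+Y_0)$ just as well (Lemma \ref{l:detect}). The task is to produce such a section for every $\cM$, with weight minimized on a set that does not depend on $\cM$.

We take $X$ to be fibered over $Z$ in Fano varieties of $\alpha$-invariant at least one, and choose $\theta$ so that $K_X+\theta\cM$ is trivial on the fibers. The sections then come from the base. The condition on $\alpha$ and inversion of adjunction bound their weights, however singular $\cM$ is on $X$ (Lemma \ref{l:fiber}).

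To reach dimension three, we twist a fixed del Pezzo surface of degree one by an automorphism of order four. Along a branch divisor of the twist, the bound from $\alpha\geq1$ leaves no positivity on the base. We choose the automorphism so that its fixed points are isolated and avoid the singular points of all anticanonical curves. This improves the bound by $\qu$ along each branch divisor, which is enough.

\subsection{Earlier work}
Koll\'ar \cite{Kol17} and Krylov \cite{Kry18} constructed rationally connected varieties that are not birational to varieties of Fano type. By Theorem \ref{t:fano}, failure of potential birational klt reduction implies this property for $X_{\overline K}$. We are not aware of earlier examples of such a failure.

The use of $\alpha$-invariants and inversion of adjunction to control birational maps of Fano fibrations goes back to Park \cite{Par01}, Cheltsov \cite{Che09} and Pukhlikov \cite{Puk15}, and Lemma \ref{l:fiber} is a form of their argument. The facts about del Pezzo surfaces of degree one in Lemma \ref{l:dP} are classical; see \cite{Man66,Che08}. What we add is the combination of these tools with weight functions, and the twist in Section \ref{s:twist}.

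\subsection{Limitations}
Our results mark a limit on how far Theorem \ref{t:fano} can be extended. They do not strengthen the K-moduli theorem itself. We also do not know whether Theorem \ref{t:main} holds with ``birational'' replaced by ``stably birational''.

\vspace{.4cm}
\noindent{\bf Structure of the paper.}
Section \ref{s:prelim} fixes notation. In Section \ref{s:forms}, we detect lc places by twisted pluricanonical forms. Section \ref{s:kstable} treats families of K-stable Fano varieties. In Section \ref{s:twist}, we construct the twisted del Pezzo fibrations and prove the results stated above.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and conventions}
All schemes are essentially of finite type over $\bC$, apart from geometric fibers. Canonical divisors are taken over $\bC$. We follow \cite{Kol13} for singularities of pairs, and write $A_{Y,\Theta}$ for the log discrepancy. A \emph{base change} $C'\to C$ is a dominant local morphism, where $C'$ is again the spectrum of the local ring of a smooth complex curve at a closed point. After a base change we keep writing $C$, $K$ and $t$ when no confusion can arise.

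\subsection{Valuations}
A \emph{divisorial valuation} of a function field containing $K$ is a valuation $v=c\cdot\ord_E$ that is nonnegative on $\cO(C)$, where $c\in\bQ_{>0}$ and $E$ is a prime divisor on a normal model. It is \emph{vertical} if $v(t)>0$, and \emph{horizontal} otherwise. By Abhyankar's inequality, the restriction of a divisorial valuation to a finitely generated subfield containing $K$ is trivial or divisorial. Its extensions to a finite field extension are divisorial.

For a rational section $s$ of a line bundle, we put $v(s):=v(\dv s)$. For a nonzero finite dimensional $\bC$-vector space $V$ of rational functions or sections, we put $v(V):=\min_{s\in V\setminus0}v(s)$.

\subsection{Locally stable families}
A \emph{locally stable family} $(\cY,\Theta)\to C$ consists of a normal scheme $\cY$, flat and projective over $C$ with geometrically integral generic fiber, and an effective $\bQ$-divisor $\Theta$, such that $K_{\cY}+\Theta$ is $\bQ$-Cartier and $(\cY,\Theta+Y_0)$ is lc. Then $Y_0$ is reduced and $\Theta$ has no vertical component. We omit $\Theta$ when it is zero. Local stability is preserved by base change, and $K_{\cY}+\Theta+Y_0$ pulls back to the corresponding divisor of the new family \cite[Section 2.1]{Kol23}.

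The family is \emph{semistable} if $\Theta=0$, $\cY$ is regular and $Y_0$ is a reduced snc divisor. We set
\[
\Sk(\cY,\Theta):=\{v \text{ divisorial}\mid v(t)=1,\ A_{\cY,\Theta+Y_0}(v)=0\}.
\]
For a klt family, $Y_0$ is normal and connected, so it is irreducible and $\Sk(\cY,\Theta)=\{\ord_{Y_0}\}$.

\subsection{Weights}
Let $\omega$ be a nonzero rational $m$-canonical form. Its \emph{weight} at $v=c\cdot \ord_E$ is
\[
\wt_\omega(v):=c\left(1+\tfrac1m\ord_E(\omega)\right).
\]
This depends only on the function field. For any pair $(Y,\Theta)$ with that function field on which $v$ has a center, the definition of log discrepancy gives
\begin{equation}\label{e:wtA}
\wt_\omega(v)=A_{Y,\Theta}(v)+v\left(\tfrac1m\dv_Y(\omega)+\Theta\right).
\end{equation}
If $\tv$ extends $v$ to a finite field extension, then the Hurwitz formula gives
\begin{equation}\label{e:hurwitz}
\wt_\omega(\tv)=\wt_\omega(v).
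\end{equation}

\section{Twisted pluricanonical forms}\label{s:forms}

Let $(\cY,\Theta)\to C$ be a locally stable family. Choose an effective divisor $M$ on $\cY$ that is very ample over $C$. Choose a finite dimensional subspace
\[
1\in V\subseteq H^0(\cY,\cO_{\cY}(M))\subseteq\bC(\cY)
\]
that generates $\cO_{\cY}(M)$ and defines an embedding over $C$. We call $V$ an \emph{embedding system} of $\cY$. Its elements generate the field $\bC(\cY)$ over $K$, and $v(M)=-v(V)$ for every divisorial valuation $v$.

\begin{defn}
For a nonzero rational $m$-canonical form $\omega$ and $\theta\in\bQ_{>0}$, the \emph{twisted weight} is
\[
w(v):=\wt_\omega(v)-\theta\, v(V)-v(t).
\]
\end{defn}

The function $w$ can be computed on any birational model.

\begin{lem}\label{l:detect}
Assume that $w(\ord_E)\geq1$ for every horizontal prime divisor $E\subset\cY$, and that $w(\ord_E)\ge0$ for every component $E$ of $Y_0$. Let $v$ be a vertical divisorial valuation with $w(v)=0$. Then $A_{\cY,\Theta+Y_0}(v)=0$, and some component $P$ of $Y_0$ satisfies $w(\ord_P)=0$.
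\end{lem}

\begin{proof}
The divisor $D_{\cY}:=\frac1m\dv_{\cY}(\omega)+\Theta+\theta M$ is $\bQ$-Cartier. By \eqref{e:wtA}, every divisorial valuation $v'$ satisfies
\begin{equation}\label{e:wY}
w(v')=A_{\cY,\Theta+Y_0}(v')+v'(D_{\cY}).
\end{equation}
A horizontal prime divisor on $\cY$ has log discrepancy at most $1$, and a component of $Y_0$ has log discrepancy $0$. So the hypothesis and \eqref{e:wY} show that $D_{\cY}$ is effective. Both terms on the right of \eqref{e:wY} are therefore nonnegative, and both vanish at $v$.

In particular, the center of $v$ is not contained in $\Supp(D_{\cY})$. This center lies in a component $P$ of $Y_0$. Then $P\not\subset\Supp(D_{\cY})$, and so $w(\ord_P)=0$.
\end{proof}

We will use the lemma in the following form.

\begin{prop}\label{p:transfer}
Let $(\cY,\Theta)$ and $(\cZ,\Xi)$ be locally stable families over $C$, with an inclusion $\bC(\cZ)\subseteq\bC(\cY)$ over $K$. Let $V$ be an embedding system of $\cY$ and $\Lambda$ a $\bQ$-Cartier $\bQ$-divisor on $\cZ$. Let $u_0\in\Sk(\cZ,\Xi)$, and let $v_0$ be a divisorial extension of $u_0$ to $\bC(\cY)$. Assume that for every effective $D\sim_{\bQ}\Lambda$ there exist $\omega$ and $\theta$ whose twisted weight satisfies:
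\begin{enumerate}
\item[(a)] $w(\ord_E)\ge1$ for every horizontal prime divisor $E$ over $\cY$;
\item[(b)] $w(v)\ge A_{\cZ,\Xi+Z_0}(u)+u(D)$ for every vertical divisorial valuation $v$, where $u:=v|_{\bC(\cZ)}$;
\item[(c)] $w(v_0)=u_0(D)$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item If $\Lambda$ is semiample, then $v_0\in\Sk(\cY,\Theta)$.
\item If $\Lambda$ is ample and $u_0=\ord_S$ for a component $S$ of $Z_0$, then some component $P$ of $Y_0$ satisfies $\ord_P|_{\bC(\cZ)}=\ord_S$. In particular, $P$ dominates $S$.
\end{enumerate}
\end{prop}

\begin{proof}
By (a) and (b), the hypothesis of Lemma \ref{l:detect} holds for every $D$. For (1), choose $D$ whose support does not contain the center of $u_0$. Then $w(v_0)=0$ by (c), and the lemma applies.

For (2), note that $(\cZ,\Xi+Z_0)$ has finitely many lc centers contained in $Z_0$, and that only $S$ itself contains $S$. Since $\Lambda$ is ample, we can choose $D$ whose support contains all of these centers except $S$, and does not contain $S$. Again $w(v_0)=0$, so Lemma \ref{l:detect} gives a component $P$ of $Y_0$ with $w(\ord_P)=0$.

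Let $u:=\ord_P|_{\bC(\cZ)}$. By (b), we have $A_{\cZ,\Xi+Z_0}(u)=0$ and $u(D)=0$. So the center of $u$ is an lc center in $Z_0$ that is not contained in $\Supp(D)$, and it must be $S$. As $u(t)=1$, we get $u=\ord_S$. Passing to residue fields gives $\bC(S)\subseteq\bC(P)$.
\end{proof}

\section{Families of K-stable Fano varieties}\label{s:kstable}

Let $F$ be a klt Fano variety over an algebraically closed field. The condition $\alpha(F)\geq1$ means that $(F,\Gamma)$ is lc for every effective $\Gamma\sim_{\bQ}-K_F$. It implies that $F$ is K-stable \cite{Tia87,OS12}. We say that $F$ is \emph{mobile canonical} if
\[
A_F(E)-\tfrac1k\ord_E(\cM)\geq1
\]
for every linear system $\cM\subseteq|-kK_F|$ without fixed components and every prime divisor $E$ over $F$.

\subsection{Fiberwise estimate}
Let $u$ be a divisorial valuation of a function field $L$, with valuation ring $O$ and uniformizer $\varpi$. Let $\cW\to\Spec O$ be flat and projective, with geometric fibers that are Gorenstein klt Fano varieties. Denote the special fiber by $W_u$. The \emph{Gauss extension} of $u$ is
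\[
u^\sharp:=u(\varpi)\cdot\ord_{W_u}.
\]
By inversion of adjunction, $(\cW,W_u)$ is plt. Thus a divisorial extension $v$ of $u$ to $\bC(\cW)$ satisfies
\begin{equation}\label{e:plt}
A_{\cW,W_u}(v)\geq0,\quad\text{with equality if and only if } v=u^\sharp.
\end{equation}

Let $\eta$ be a rational $m$-canonical form of $L$, and $\sigma$ a rational section of $mK_{\cW/O}$. Then $\eta\sigma$ is a rational $m$-canonical form on $\cW$ with divisor $\ord_{\varpi}(\eta)W_u+\dv(\sigma)$. By \eqref{e:wtA},
\begin{equation}\label{e:product}
\wt_{\eta\sigma}(v)=A_{\cW,W_u}(v)+\wt_\eta(u)+\tfrac1m v(\sigma).
\end{equation}

Now let $V'$ be a nonzero finite dimensional $\bC$-subspace of $H^0(\cW_L,-kK_{\cW_L})$. We view its elements as rational sections of $-kK_{\cW/O}$ and set
\[
\rho(v):=A_{\cW,W_u}(v)-\tfrac1k\left(v(V')-u^\sharp(V')\right).
\]
This does not change if we twist $-kK_{\cW/O}$ by a line bundle from $\Spec O$. Clearly $\rho(u^\sharp)=0$.

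\begin{lem}\label{l:fiber}
There is an effective $\bQ$-divisor $\Gamma\sim_{\bQ}-K_{\cW/O}$, not containing $W_u$, such that
\[
\rho(v)\geq A_{\cW,W_u+\Gamma}(v)
\]
for every divisorial extension $v$ of $u$. If the geometric special fiber has $\alpha\ge1$, then $\rho(v)\geq0$.
\end{lem}

\begin{proof}
Choose $s\in V'$ with $u^\sharp(s)=u^\sharp(V')$, and let $k\Gamma$ be the closure in $\cW$ of the divisor of $s$ on $\cW_L$. Then
\[
v(V')\le v(s)=u^\sharp(V')+k\,v(\Gamma),
\]
which is the first claim. If $\alpha\geq 1$, then $(W_u,\Gamma|_{W_u})$ is lc. So $(\cW,W_u+\Gamma)$ is lc near $W_u$ by inversion of adjunction \cite{Kaw07}.
\end{proof}

\subsection{Birational minimality}

\begin{setup}\label{setup:kmod}
Let $\cZ\to C$ be a locally stable family whose generic fiber has canonical singularities, and let $\pi\colon\cX\to\cZ$ be flat and projective. Let $N$ be a Cartier divisor on $\cZ$, and set $H:=-K_{\cX/\cZ}+\pi^*N$. We assume the following.
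\begin{enumerate}
\item Every geometric fiber of $\pi$ is a Gorenstein klt Fano variety of positive dimension with $\alpha\geq1$.
\item The geometric generic fiber of $\pi$ is smooth and mobile canonical, and its Picard group is generated by its canonical class.
\item For all $k\geq1$, the dual of $\cE_k:=\pi_*\cO_{\cX}(kH)$ is globally generated.
\end{enumerate}
\end{setup}

By Kawamata--Viehweg vanishing on the fibers, $\cE_k$ is locally free and commutes with base change. The setup is preserved by base change of $C$. For a divisorial valuation $u$ of $L:=\bC(\cZ)$, the Gauss extension $u^\sharp$ is defined using the family $\cW:=\cX\times_{\cZ}\Spec O$.

\begin{thm}\label{t:kmod}
In Setup \ref{setup:kmod}, the family $\cX\to C$ is locally stable and $\Sk(\cX)=\{u^\sharp\mid u\in\Sk(\cZ)\}$. Let $(\cY,\Theta)$ be a locally stable family birational to $\cX$ over $C$.
\begin{enumerate}
\item If $K_{\cZ}+N$ is semiample, then $\Sk(\cX)\subseteq\Sk(\cY,\Theta)$.
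\item If $K_{\cZ}+N$ is ample, then for each component $S$ of $Z_0$ there is a component $P$ of $Y_0$ with $\ord_P|_L=\ord_S$.
\end{enumerate}
\end{thm}

\begin{proof}
The scheme $\cX$ is normal, since $\pi$ is flat with normal base and fibers, and $K_{\cX}=K_{\cX/\cZ}+\pi^*K_{\cZ}$ is $\bQ$-Cartier. Let $v$ be a divisorial valuation with restriction $u$ to $L$. If $u$ is trivial, then $v$ is centered on the smooth generic fiber of $\pi$ and has positive log discrepancy. Otherwise, we apply \eqref{e:product} to local generators of $mK_{\cZ}$ and $mK_{\cX/\cZ}$ and get
\begin{equation}\label{e:Asum}
A_{\cX,X_0}(v)=A_{\cW,W_u}(v)+A_{\cZ,Z_0}(u).
\end{equation}
Together with \eqref{e:plt}, this proves the first assertion.

For the rest we verify the hypotheses of Proposition \ref{p:transfer}, with $\Xi=0$, $\Lambda=K_{\cZ}+N$ and $v_0=u_0^\sharp$. Let $V$ be an embedding system of $\cY$. Let $\Phi$ be the smallest effective divisor on the generic fiber $X_L$ of $\pi$ such that $\dv(h)+\Phi\geq0$ for all $h\in V\setminus 0$. Since $V\not\subseteq L$, we have $\Phi\sim kH$ for some $k\geq1$. Let $s_0\in H^0(X_L,kH)$ define $\Phi$, and put $V':=s_0V$. As $1\in V$, the sections in $V'$ have no common divisor on $X_L$. In this proof we view them as rational sections of $kH$.

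For $s\in V'$, the number $u^\sharp(s)$ is the value of $u$ on $s$ as a rational section of the vector bundle $\cE_k$. Hence $u(\varphi(s))\geq u^\sharp(s)$ for every homomorphism $\varphi\colon\cE_k\to\cO_{\cZ}$. By Setup \ref{setup:kmod}(3), we can choose $s$ and $\varphi$ so that $c:=\varphi(s)\in L$ satisfies
\begin{equation}\label{e:content}
u_0(c)=u_0^\sharp(V'),\qquad u(c)\geq u^\sharp(V')\ \text{ for all divisorial } u.
\end{equation}

Given an effective $D\sim_{\bQ}\Lambda$, write $D=\frac1m\dv(\eta)+N$, where $\eta$ is a rational $m$-canonical form on $\cZ$ and $k$ divides $m$. The canonical rational section of $\cO(N)$ identifies $s_0$ with a rational section of $-kK_{\cX/\cZ}$. Set
\[
\omega:=\eta\cdot(c/s_0)^{m/k},\qquad\theta:=1/k.
\]
We have $v(V)=v(V')-v(s_0)$ and $\wt_\eta(u)+u(N)=A_{\cZ}(u)+u(D)$. So if $u=v|_L$ is nontrivial, \eqref{e:product} gives
\[
w(v)=A_{\cZ,Z_0}(u)+u(D)+\rho(v)+\tfrac1k\left(u(c)-u^\sharp(V')\right).
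\]
The last two terms are nonnegative by Lemma \ref{l:fiber} and \eqref{e:content}, and they vanish at $v=u_0^\sharp$. This proves (b) and (c).

Finally, let $v=\ord_E$ be horizontal. If $u$ is nontrivial, it is a positive integer multiple of $\ord_T$ for a horizontal divisor $T$ over $\cZ$. Then $w(v)\geq A_{\cZ}(T)\geq1$, because the generic fiber of $\cZ\to C$ is canonical. If $u$ is trivial, then
\[
w(v)=A_{X_L}(E)-\tfrac1k\ord_E(V')\geq1
\]
by Setup \ref{setup:kmod}(2). This proves (a).
\end{proof}

\begin{exa}\label{ex:double}
Let $d\geq5$. Pukhlikov \cite[Theorem 2]{Puk15} found a Zariski open set $U$ of hypersurfaces of degree $2d$ in $\bP^d$, with complement of codimension at least $(d-4)(d-1)/2$, such that the double cover branched along any member of $U$ is terminal and factorial, has Picard group generated by its canonical class, has $\alpha\geq 1$, and is mobile canonical. The last two properties pass to all geometric points of $U$, since a violation would spread out to a violation at a complex point.

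Let $\cZ\to C$ be semistable of relative dimension less than $(d-4)(d-1)/2$, and let $N$ be very ample. A general section of $\cO(2d)\boxtimes\cO(2N)$ on $\bP^d\times\cZ$ takes values in $U$ over $Z_0$, hence over all of $\cZ$. Let $\cX\to\bP^d\times\cZ$ be the associated double cover. Then $H=-K_{\cX/\cZ}+\pi^*N$ is the pullback of $\cO_{\bP^d}(1)$, and $\cE_k$ is a direct sum of copies of $\cO_{\cZ}$ and $\cO_{\cZ}(-N)$. So Setup \ref{setup:kmod} holds.

The fibers are K-stable, so $\pi$ defines a morphism from $\cZ$ to the K-moduli stack. Since $H^{d+1}=0$ and $H$ has degree $2$ on the fibers, the CM line bundle is
\[
\lambda_{\rm CM}=-\pi_*\big((H-\pi^*N)^{d+1}\big)=2(d+1)N.
\]
Thus the divisor in Theorem \ref{t:kmod} is $K_{\cZ}+\frac1{2(d+1)}\lambda_{\rm CM}$.
\end{exa}

\section{Twisted del Pezzo fibrations}\label{s:twist}

In this section we replace the variation of moduli by a finite twist. Example \ref{ex:double} is not used.

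\subsection{A del Pezzo surface with an automorphism of order four}
Let
\[
F:=\{y^2=x^3+(a^4+b^4)x+a^3b^3\}\subset\bP(1,1,2,3)_{a,b,x,y},
\]
and let $G\cong\bZ/4$ be generated by
\[
g\colon[a:b:x:y]\longmapsto[ia:-ib:x:y].
\]
The discriminant of the Weierstrass equation is $4(a^4+b^4)^3+27a^6b^6$. It does not vanish where $ab=0$. Elsewhere it equals $a^6b^6(4q^3+27)$, with $q=(a/b)^2+(b/a)^2$. The three roots of $4q^3+27$ differ from $\pm2$, so the discriminant has twelve distinct zeros. Hence $F$ is a smooth del Pezzo surface of degree one. Every member of the pencil $|-K_F|$ is an irreducible curve that is smooth or has one node.

\begin{lem}\label{l:dP}
The following hold over any algebraically closed field containing $\bC$.
\begin{enumerate}
\item $\Pic(F)^G=\bZ K_F$.
\item $\alpha(F)\geq1$, and $F$ is mobile canonical.
\item The automorphism $g$ has exactly three fixed points. If $p$ is one of them, then $\mult_p\Gamma\leq1$ for every effective $\Gamma\sim_{\bQ}-K_F$.
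\end{enumerate}
\end{lem}

\begin{proof}
The square $g^2$ is the Bertini involution $y\mapsto-y$, which acts by $-1$ on $K_F^\perp$. Since $K_F^2=1$, this gives (1).

Let $\Gamma\sim_{\bQ}-K_F$ be effective and $p\in F$. Choose $Q\in|-K_F|$ through $p$, and write $\Gamma=eQ+\Gamma'$ with $Q\not\subset\Supp(\Gamma')$. Then $0\le e\le1$ and $\Gamma'\cdot Q=1-e$, so $\mult_p\Gamma'\leq1-e$. If $Q$ is smooth at $p$, it follows that $\mult_p\Gamma\le1$. In any case, $\Gamma$ is a convex combination of $Q$ and a divisor of multiplicity at most $1$ at $p$. Both are lc at $p$, so $\alpha(F)\ge1$.

Let $\cM\subseteq|-kK_F|$ have no fixed components. Intersecting two general members gives $(\mult_p\cM)^2\leq k^2$ for all $p$. Multiplicities do not increase at infinitely near points, so they are all at most $k$. Computing discrepancies along a sequence of point blowups then shows that $F$ is mobile canonical. This proves (2).

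On the pencil, $g$ acts by $[a:b]\mapsto[-a:b]$. So its fixed points lie on the smooth curves $\{a=0\}$ and $\{b=0\}$. Each of these is the elliptic curve $y^2=x^3+x$, on which $g$ acts by $(x,y)\mapsto(-x,\pm iy)$. The fixed points are the base point of the pencil and the point $(0,0)$ on each curve. Since each lies on a smooth member of $|-K_F|$, the multiplicity bound was proved above.
\end{proof}

\subsection{The twist}

\begin{setup}\label{setup:twist}
Let $\Delta\neq0$ be a reduced divisor on $\cZ$ such that $(\cZ,\qu\Delta)\to C$ is locally stable. Assume that $A_{\cZ,\frac14\Delta}(T)\geq1$ for every horizontal exceptional divisor $T$ over $\cZ$. Let $f\in L:=\bC(\cZ)$ have odd order along every component of $\Delta$.
\end{setup}

This setup is preserved by base change of $C$. Put $\tL:=L(\tau)$, where $\tau^4=f$. It is a cyclic extension of degree four, and we let $g$ act on it by $\tau\mapsto i\tau$. Let $X_f$ be a variety over $K$ with function field
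\[
\bC(X_f):=\tL(F)^G,
\]
where $G$ acts on both $\tL$ and $F$. The invariant functions $a/(b\tau^2)$, $x/(b^2\tau^2)$ and $y/(b^3\tau^3)$ generate this field over $L$. Renaming them $z$, $x$ and $y$, we see that $X_f$ is birational to
\begin{equation}\label{e:Xf}
y^2=x^3+(fz^4+f^{-1})\,x+z^3.
\end{equation}
The geometric generic fiber of $X_f\dashrightarrow\cZ$ is birational to $F$. So if the generic fiber of $\cZ\to C$ is rationally connected, then so is $X_f$, by \cite{GHS03}.

Let $u$ be a divisorial valuation of $L$, and let $\tu$ be an extension to $\tL$ with valuation ring $O$. The family $\cW:=F\times\Spec O$ defines the Gauss extension $\tu^\sharp$. We denote its restriction to $\bC(X_f)$ by $u^\sharp$. This is a divisorial extension of $u$, and it does not depend on $\tu$, because all choices are conjugate under $G$.

\begin{thm}\label{t:twist}
In Setup \ref{setup:twist}, let $(\cY,\Theta)\to C$ be a locally stable family whose generic fiber is birational to $X_f$.
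\begin{enumerate}
\item If $K_{\cZ}+\qu\Delta$ is semiample, then $u^\sharp\in\Sk(\cY,\Theta)$ for all $u\in\Sk(\cZ,\qu\Delta)$.
\item If $K_{\cZ}+\qu\Delta$ is ample, then for each component $S$ of $Z_0$ there is a component $P$ of $Y_0$ with $\ord_P|_L=\ord_S$.
\end{enumerate}
\end{thm}

\begin{proof}
We verify the hypotheses of Proposition \ref{p:transfer} with $\Xi=\qu\Delta$, $\Lambda=K_{\cZ}+\qu\Delta$ and $v_0=u_0^\sharp$. Fix an embedding system $V\subset\bC(\cY)=\tL(F)^G$ and an extension $\tu_0$ of $u_0$ to $\tL$.

\medskip
\noindent\emph{Step 1: We construct the form.}

Let $\Phi$ be the smallest effective divisor on $F_{\tL}$ such that $\dv(h)+\Phi\geq0$ for all $h\in V\setminus0$. It is nonzero, since $V\not\subseteq\tL$, and it is $G$-invariant. By Lemma \ref{l:dP}(1), $\Phi\sim-kK_F$ for some $k\geq1$. The sections defining $\Phi$ span a $G$-stable line in $H^0(F,-kK_F)\otimes\tL$. By Hilbert's Theorem 90, this line has a $G$-invariant generator $s_0$. The space $V':=s_0V$ consists of $G$-invariant sections without common divisor on $F_{\tL}$.

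Choose a basis $e_1,\dots,e_l$ of $H^0(F,-kK_F)$ consisting of eigenvectors of $g$. If $s=\sum c_je_j\in V'$, then each $c_j\in\tL$ is an eigenvector or zero, so $c_j^4\in L$. Moreover $\tu^\sharp(s)=\min_j\tu(c_j)$ for every divisorial valuation $\tu$ of $\tL$. Thus some coefficient $c$ of some element of $V'$ satisfies
\begin{equation}\label{e:content2}
c^4\in L,\qquad\tu_0(c)=\tu_0^\sharp(V'),\qquad\tu(c)\geq\tu^\sharp(V')\ \text{ for all divisorial }\tu.
\end{equation}

Given an effective $D\sim_{\bQ}\Lambda$, write $D=\frac1m\dv(\eta)+\qu\Delta$, where $\eta$ is a rational $m$-canonical form on $\cZ$ and $4k$ divides $m$. Set
\[
\omega:=\eta\cdot(c/s_0)^{m/k},\qquad\theta:=1/k.
\]
Then $\omega$ is a $G$-invariant rational $m$-canonical form of $\tL(F)$, so it descends to $\bC(\cY)$.

\medskip
\noindent\emph{Step 2: We compute the twisted weight and prove {\rm(b)} and {\rm(c)}.}

Let $v$ be a divisorial valuation of $\bC(\cY)$, and let $\tv$ be an extension to $\tL(F)$. Denote their restrictions to $L$ and $\tL$ by $u$ and $\tu$, and assume that these are nontrivial. By \eqref{e:hurwitz} and \eqref{e:wtA},
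\[
\wt_\omega(v)=\wt_\omega(\tv),\qquad\wt_\eta(\tu)=\wt_\eta(u)=A_{\cZ,\frac14\Delta}(u)+u(D).
\]
Applying \eqref{e:product} to $\cW=F\times\Spec O$, where $O$ is the valuation ring of $\tu$, we obtain
\begin{equation}\label{e:wtwist}
w(v)=A_{\cZ,\frac14\Delta+Z_0}(u)+u(D)+\rho(\tv)+\tfrac1k\left(\tu(c)-\tu^\sharp(V')\right).
\end{equation}
We have $\rho(\tv)\geq0$ by Lemmas \ref{l:fiber} and \ref{l:dP}(2), and the last term is nonnegative by \eqref{e:content2}. Both vanish for $\tv=\tu_0^\sharp$. This proves (b) and (c).

\medskip
\noindent\emph{Step 3: We prove {\rm(a)}, except in one case.}

Let $v=\ord_E$ be horizontal. Suppose first that $u$ is trivial. The inertia group of $\tv$ then acts trivially on $\tL$, so it is trivial. Hence $\tv=\ord_{\widetilde E}$ for a prime divisor $\widetilde E$ over $F_{\tL}$. Since $F$ is mobile canonical,
\[
w(v)=A_{F_{\tL}}(\widetilde E)-\tfrac1k\ord_{\widetilde E}(V')\geq1.
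\]

Otherwise $u=j\cdot\ord_T$, for an integer $j\geq1$ and a horizontal prime divisor $T$ over $\cZ$. By \eqref{e:wtwist},
\begin{equation}\label{e:horizontal}
w(v)\geq j\cdot A_{\cZ,\frac14\Delta}(T)+\rho(\tv).
\end{equation}
If $T$ is not a component of $\Delta$, then $A_{\cZ,\frac14\Delta}(T)\geq1$ by Setup \ref{setup:twist}. If $T$ is a component of $\Delta$, then $A_{\cZ,\frac14\Delta}(T)=\frac34$. So $w(v)\geq1$, unless $T\subset\Delta$ and $j=1$.

\medskip
\noindent\emph{Step 4: We show that $\rho(\tv)\geq\qu$ when $T\subset\Delta$ and $j=1$.}

In this case $\tv(\tau)=\qu\ord_T(f)$, and $\ord_T(f)$ is odd. So $\tv$ is totally ramified over $v$. Its value group is $\qu\bZ$, it is $G$-invariant, and $G$ acts trivially on its residue field. The residue field of the center of $\tv$ on $F$ embeds in that of $\tv$. So this center is fixed pointwise by $g$, and it is one of the three points $p$ in Lemma \ref{l:dP}(3).

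Let $\Gamma$ be the divisor on $\cW=F\times\Spec O$ given by Lemma \ref{l:fiber}, and let $\Gamma_0$ be its restriction to the special fiber $W_{\tu}$. By Lemma \ref{l:dP}(3), $\mult_p\Gamma_0\le1$. Choose a local coordinate $\ell\in\cO_{F,p}$ at $p$ such that the smooth curve $R:=\{\ell=0\}$ is not tangent to $\Gamma_0$ at $p$. The local intersection number $(\Gamma_0\cdot R)_p$ is at most $1$. By inversion of adjunction on $R$, the pair $(W_{\tu},\Gamma_0+R)$ is lc at $p$. By inversion of adjunction on $W_{\tu}$, the pair
\[
\big(\cW,\ W_{\tu}+\Gamma+R\times\Spec O\big)
\]
is lc at the point $p\in W_{\tu}$, which is the center of $\tv$ on $\cW$. Therefore
\[
\rho(\tv)\geq A_{\cW,W_{\tu}+\Gamma}(\tv)\geq\tv(\ell)\geq\qu,
\]
where the last inequality holds because $\tv(\ell)$ is a positive element of $\qu\bZ$. By \eqref{e:horizontal}, $w(v)\geq\frac34+\qu=1$. This completes the proof of (a).
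\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{t:universal}]
Choose a very ample divisor $N$ on $\cZ$ such that $K_{\cZ}+N$ is ample, and let $\Delta\in|4N|$ be general. By Bertini's theorem, $\Delta$ is regular and $\Delta+Z_0$ is snc. Write $\Delta=4N+\dv(f)$. Then Setup \ref{setup:twist} holds, and $K_{\cZ}+\qu\Delta$ is ample. Let $\cB\to\cZ$ be the cyclic cover of degree four branched along $\Delta$, which has function field $\tL$. Set
\[
\cX:=(F\times\cB)/G\ \overset{\pi}{\longrightarrow}\ \cB/G=\cZ.
\]
The generic fiber of $\cX\to C$ is birational to $X_f$, and the geometric generic fiber of $\pi$ is $F$. The construction commutes with base change of $C$.

From now on we work after an arbitrary base change. Then $\cZ$ need not be regular, but $(\cZ,\Delta+Z_0)$ is still lc and Setup \ref{setup:twist} still holds. For $0\leq e<1$ we have
\[
A_{\cZ,e\Delta+Z_0}=(1-e)A_{\cZ,Z_0}+eA_{\cZ,\Delta+Z_0},\qquad 0\le A_{\cZ,\Delta+Z_0}\leq A_{\cZ,Z_0}.
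\]
It follows that $\Sk(\cZ,e\Delta)=\Sk(\cZ)$.

The divisor $K_{\cB}+B_0$ is the pullback of $K_{\cZ}+\frac34\Delta+Z_0$. So $\cB\to C$ is locally stable, and $\Sk(\cB)$ consists of the extensions of the valuations in $\Sk(\cZ)$. By \eqref{e:plt} and the computation in \eqref{e:Asum}, the family $F\times\cB$ is locally stable and its skeleton consists of their Gauss extensions.

Every nontrivial element of $G$ acts nontrivially on both $F$ and $\cB$. Hence $G$ acts freely in codimension one on $F\times\cB$, and $K_{\cX}+X_0$ pulls back to $K_{F\times\cB}+F\times B_0$. We conclude that $\cX\to C$ is locally stable and that
\[
\Sk(\cX)=\{u^\sharp\mid u\in\Sk(\cZ)\}.
\]
The components of $X_0$ and those of $Z_0$ both correspond to the $G$-orbits of components of $B_0$. This proves (1).

Statements (2) and (3) now follow from Theorem \ref{t:twist}. In (3), distinct components $S$ give distinct components $P$, because $\ord_P$ restricts to $\ord_S$.
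\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\cZ$ be the blowup of $\bP^{n-2}\times C$ at $r-1$ distinct points of the special fiber. It is semistable, and $Z_0$ has $r$ components. Let $\cX$ be given by Theorem \ref{t:universal}, and let $X$ be a resolution of its generic fiber over $K$. Then $X$ has dimension $n$, and it is rationally connected by \cite{GHS03}. By Theorem \ref{t:universal}(3), every $Y_0$ as in the statement has at least $r$ components. The last assertion follows because the special fiber of a klt family is irreducible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:anyW}]
Let $\cZ$ be the blowup of $\bP^b\times C$ along $W\times\{0\}$. It is semistable, and the exceptional component of $Z_0$ is a projective bundle over $W$. Take for $X$ a resolution of the generic fiber of the family $\cX$ in Theorem \ref{t:universal}, and apply part (3) of that theorem.
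\end{proof}

\begin{proof}[Proof of the claim about \eqref{e:explicit}]
Let $\cZ=\bP^1_s\times C$ and $f=(s^4-1)(s^4-t^4)$, and let $\Delta$ be the union of the eight sections on which $f$ vanishes. Then $K_{\cZ}+\qu\Delta\sim_{\bQ}0$. The blowup of the point $s=t=0$ is a log resolution of $(\cZ,\qu\Delta+Z_0)$, and its exceptional divisor has log discrepancy $2-1-4\cdot\qu=0$. So Setup \ref{setup:twist} holds, and $\Sk(\cZ,\qu\Delta)$ has at least two points. Both facts persist after base change.

By \eqref{e:Xf}, the threefold \eqref{e:explicit} is $X_f$, and it is rationally connected. By Theorem \ref{t:twist}(1), after any base change, every locally stable family with generic fiber birational to $X_f$ has at least two points in its skeleton. Hence it is not a klt family.
\end{proof}

\end{document}
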